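\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large On the local limit theorem under the Maxwell--Woodroofe\\ and Hannan conditions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Keywords}: Markov chains, local limit theorem, projective
conditions, martingale approximation, entropy.

\begin{center}
\bigskip
Abstract
\end{center}

We show that the central limit theorems of Maxwell--Woodroofe and of Hannan
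have a local form. Consider a vector valued additive functional of any
stationary ergodic Markov chain, satisfying either condition, with invertible
limiting covariance. The local limit theorem holds in $L^{1}$ (in total
variation for lattice variables) if and only if the characteristic functions of
the sums tend to zero locally uniformly away from the trivial frequencies. No
mixing coefficient, irreducibility, spectral gap or moment beyond the second is
used. On every scale tending to infinity the arithmetic requirement can be
dropped. The Maxwell--Woodroofe condition is sharp for these conclusions, even
among sums within $o(\sqrt{n})$ of a Gaussian random walk.

\section{Introduction}

A central limit theorem (CLT) for partial sums $S_{n}$ describes their law on
sets of diameter about $\sqrt{n}$. A local limit theorem describes it on sets
of bounded diameter and, for lattice variables, on single points. The error can
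be measured uniformly, as Gnedenko (1948) and Stone (1965) did for i.i.d.
summands, or in $L^{1}$, as in Prokhorov (1952).

For Markov chains the two theories have reached very different levels of
generality. The CLT holds for every stationary ergodic chain under the
projective conditions of Gordin (1969), Hannan (1973) or Maxwell and Woodroofe
(2000). These conditions restrict only the conditional means of the functional
under study. The chain itself may fail every strong mixing condition.

The local theory, begun by Kolmogorov (1949) and Nagaev (1957), rests on
assumptions about the chain. Spectral and operator renewal methods were
developed by Guivarc'h and Hardy (1988), Gou\"{e}zel (2005) and Herv\'{e} and
P\`{e}ne (2010). Merlev\`{e}de, Peligrad and Peligrad (2021, 2022) treated
$\psi$-mixing and lower $\psi$-mixing chains, and Dolgopyat and Sarig (2023)
uniformly elliptic ones, without stationarity. More recently, Hafouta (2025)
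considered functions of the whole path of an exponentially mixing chain, and
Hafouta, Pathirana and Williams (2026) worked under a one sided Doeblin
condition.

Merlev\`{e}de et al. (2022) started from the question of how general a chain
can be and still obey a local limit theorem. One may ask whether the projective
conditions are already enough. For the uniform theorem they are not: El
Machkouri and Voln\'{y} (2004) gave counterexamples among bounded martingale
differences. We prove that for the $L^{1}$ theorem they are, subject only to a
necessary arithmetic condition. The result cannot be obtained from martingale
approximation, which is the usual route to these CLTs. Indeed, we construct
sums that are uniformly within $o(\sqrt{n})$ of a Gaussian random walk, miss
the Maxwell--Woodroofe condition by an arbitrarily small margin, and are
asymptotically singular to the normal law along a subsequence. Our setting is
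stationary and the limit is Gaussian, so the uniform, nonstationary and stable
theorems in the papers above are not contained in ours.

Projective conditions give no usable bound on characteristic functions, and we
use entropy instead. Following the entropy of a martingale along a Brownian
filtration is an idea from stochastic localization; see Eldan (2013) and
especially Eldan, Mikulincer and Zhai (2020). The estimate in the latter paper
compares the quadratic variation with a prescribed one, which here would
require a rate in the ergodic theorem. Ours compares it with its own average on
the neighboring dyadic scale. The resulting differences are square summable by
a convexity argument, with no rate. A separate orthogonality argument then
leads from large bounded scales to the unit scale.

Section 2 fixes the framework. Section 3 states the results and gives examples.
Section 4 compares the hypotheses with classical conditions. The proofs are in
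Section 5, which opens with a general theorem for martingales.

\section{Preliminary considerations}

Let $(\xi_{k})_{k\in\Z}$ be a stationary ergodic sequence with values in a
standard Borel space, realized on its path space, and let $T$ be the shift. Put
\[
\F_{k}=\sigma(\xi_{j},j\leq k),\qquad\E_{k}=\E(\,\cdot\,|\F_{k}),\qquad
P_{k}=\E_{k}-\E_{k-1}.
\]
For a random vector $X_{0}$ in $\R^{d}$ set
\[
X_{k}=X_{0}\circ T^{k},\qquad S_{n}=\sum_{k=1}^{n}X_{k},\qquad
f_{n}(t)=\E\exp(it\cdot S_{n}).
\]
The basic case is $X_{k}=g(\xi_{k})$ with $(\xi_{k})$ a Markov chain, but the
Markov property will not be needed. The law of $S_{n}$ is denoted by $\mu_{n}$,
and its conditional law given $\F_{0}$ by $\mu_{n}^{0}$.

We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm and
$\|\cdot\|_{p}$ for the norm of $L^{p}(\PP)$. The symbol $\|\cdot\|$ stands for
the total variation norm of a signed measure, or the $L^{1}$ norm of a function
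on $\R^{d}$. Two probabilities are thus at distance at most $2$.

For $X_{0}$ centered, square integrable and $\F_{0}$-measurable, the
Maxwell--Woodroofe condition is
\begin{equation}
\sum_{n\geq1}n^{-3/2}\|\E_{0}S_{n}\|_{2}<\infty,\label{MW}
\end{equation}
and Hannan's condition is
\begin{equation}
\E\Big(X_{0}\Big|\bigcap\nolimits_{k}\F_{k}\Big)=0\quad\text{and}\quad
\sum_{k\geq0}\|P_{0}X_{k}\|_{2}<\infty.\label{Han}
\end{equation}
Under either one, $S_{n}/\sqrt{n}$ converges in distribution to a normal law
$N(0,\Sigma)$. For invertible $\Sigma$, we denote by $\gamma_{s}$ both the law
$N(0,s\Sigma)$ and its density.

We say that the non-lattice local limit theorem holds in $L^{1}$ if, for every
integrable function $g$ on $\R^{d}$,
\begin{equation}
\lim_{n\rightarrow\infty}\int\Big|\E g(S_{n}+u)-\gamma_{n}(u)\int
g(x)dx\Big|\,du=0.\label{nonlat}
\end{equation}
When $X_{0}$ takes its values in $a+\Z^{d}$, the lattice local limit theorem in
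$L^{1}$ is the statement
\begin{equation}
\lim_{n\rightarrow\infty}\sum_{x\in na+\Z^{d}}|\PP(S_{n}=x)-\gamma
_{n}(x)|=0.\label{lat}
\end{equation}
Equivalently, $\PP(S_{n}=x)/\gamma_{n}(x)\rightarrow1$ uniformly outside sets
of lattice points whose Gaussian weight tends to $0$. Other lattices reduce to
this one by a linear map.

\section{Main Results}

We use one hypothesis that covers both (\ref{MW}) and (\ref{Han}), and one
arithmetic hypothesis.

\smallskip

\textbf{Condition A}. We have $X_{0}=X_{0}^{\prime}+G\circ T-G$, where $G$ is
any random vector and $X_{0}^{\prime}\in L^{2}(\F_{0})$ has the following
properties. Its partial sums satisfy
$\|\E_{0}S_{n}^{\prime}\|_{2}=o(\sqrt{n})$. The variables
\[
R_{m}=P_{0}(X_{0}^{\prime}+\dots+X_{m-1}^{\prime}),\qquad U_{k}=2^{-k}
\sum_{2^{k}<m\leq2^{k+1}}R_{m}
\]
satisfy
\begin{equation}
\sum_{k\geq0}\|U_{k+1}-U_{k}\|_{2}<\infty,\qquad\sum_{k\geq0}2^{-k}
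\sum_{2^{k}<m\leq2^{k+1}}\|R_{m}-U_{k}\|_{2}^{2}<\infty.\label{A}
\end{equation}
Finally, $\Sigma=\E(DD^{\top})$ is invertible, where $D$ is the $L^{2}$ limit
of $U_{k}$.

\smallskip

\textbf{Condition B}. The functions $f_{n}$ tend to $0$ uniformly on compact
subsets of $\R^{d}\setminus\{0\}$. In the lattice form of the condition this
set is replaced by $\R^{d}\setminus2\pi\Z^{d}$.

\smallskip

Under Condition \textbf{A}, orthogonality gives
\begin{equation}
\Big\|S_{n}^{\prime}-\sum_{j=1}^{n}D\circ T^{j}\Big\|_{2}^{2}=\|\E_{0}
S_{n}^{\prime}\|_{2}^{2}+\sum_{m=1}^{n}\|R_{m}-D\|_{2}^{2}=o(n),\label{MA}
\end{equation}
so $\Sigma$ is the covariance in the CLT. Our first result says that the
normal approximation stays valid down to any scale tending to infinity, however
slowly, and conditionally on the past.

\begin{theorem}
\label{meso}Under Condition \textbf{A}, for every sequence
$s_{n}\rightarrow\infty$ with $s_{n}=o(n)$,
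\[
\E\|\mu_{n}^{0}\ast\gamma_{s_{n}}-\gamma_{n}\|\rightarrow0.
\]
\end{theorem}

At the unit scale, the only remaining obstruction is arithmetic.

\begin{theorem}
\label{main}Assume Condition \textbf{A}. Then (\ref{nonlat}) is equivalent to
Condition \textbf{B}. If $X_{0}$ takes its values in $a+\Z^{d}$, then
(\ref{lat}) is equivalent to the lattice form of Condition \textbf{B}.
\end{theorem}

In Section 4 we verify Condition \textbf{A} and obtain the local form of the
two CLTs.

\begin{corollary}
\label{cor}Let $X_{0}\in L^{2}(\F_{0})$ be centered and satisfy the
Maxwell--Woodroofe condition (\ref{MW}) or Hannan's condition (\ref{Han}), with
invertible limiting covariance. Then the conclusions of Theorems \ref{meso} and
\ref{main} hold.
\end{corollary}

Peligrad and Utev (2005) showed that the CLT may fail when the terms in
(\ref{MW}) are multiplied by weights tending to zero. The next theorem shows
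that (\ref{MW}) is sharp for the local theorem even when the CLT and the
invariance principle are granted. The failure can occur on any prescribed scale
below $\sqrt{n}$.

\begin{theorem}
\label{sharp}Let $a_{n}\rightarrow0$ and $s_{n}=o(n)$ be positive sequences.
There are a stationary ergodic Markov chain $(\xi_{k})$, a real centered
$X_{0}\in L^{2}(\F_{0})$ and i.i.d. standard normal variables $\eta_{k}$,
forming martingale differences for $(\F_{k})$, such that
\[
\Big\|S_{n}-\sum_{k=1}^{n}\eta_{k}\Big\|_{\infty}=o(\sqrt{n}),\qquad
\sum_{n\geq1}a_{n}n^{-3/2}\|\E_{0}S_{n}\|_{2}<\infty,
\]
and nevertheless $\limsup_{n}\|\mu_{n}\ast\gamma_{s_{n}}-\gamma_{n}\|=2$.
\end{theorem}

\begin{remark}
Condition \textbf{B} does not prevent this failure. Take $s_{n}=1+\sqrt{n}$ and
add to $(X_{k})$ an independent fractional Gaussian noise whose partial sums
have variance $\sqrt{n}$. The new sequence satisfies Condition \textbf{B}, the
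weighted condition above and the invariance principle, but (\ref{nonlat}) fails
for $g=\gamma_{1}$.
\end{remark}

\subsection{Examples}

\textbf{Example 1.} For a Markov chain with transition operator $Q$ and
$X_{k}=g(\xi_{k})$, condition (\ref{MW}) holds when
$\sum_{k}k^{-1/2}\|Q^{k}g\|_{2}<\infty$. Take
$\xi_{k}=(\xi_{k-1}+\varepsilon_{k})/2$ on $[0,1]$, with independent fair bits
$\varepsilon_{k}$. This chain is not strongly mixing. If $g$ is $1$-periodic
and centered, then $S_{n}$ has the law of $\sum_{k<n}g(2^{k}x)$ under Lebesgue
measure, and $\|Q^{k}g\|_{2}\leq\omega(2^{-k})$, where $\omega$ is the $L^{2}$
modulus of continuity of $g$. Corollary \ref{cor} therefore applies, in the
nondegenerate case, as soon as $\omega(h)=O(|\ln h|^{-b})$ for some $b>1/2$.
The function $g$ may be unbounded on every interval.

\bigskip

\textbf{Example 2.} Let the $\xi_{k}$ be i.i.d. and let
$X_{k}=g(\dots,\xi_{k-1},\xi_{k})$ be centered and square integrable. Define
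$X_{k}^{\ast}$ by replacing $\xi_{0}$ with an independent copy. Then
$\|P_{0}X_{k}\|_{2}\leq\|X_{k}-X_{k}^{\ast}\|_{2}$ (Wu, 2005). Thus Corollary
\ref{cor} covers all nondegenerate causal time series with summable physical
dependence coefficients.

\bigskip

\textbf{Example 3.} The uniform local theorem is false under our hypotheses.
Let $(\zeta_{k})$ be a stationary ergodic $0$--$1$ sequence, for instance a
renewal sequence, with $\PP(\zeta_{0}=1)>0$ and
$\PP(\zeta_{1}=\dots=\zeta_{n}=0)\geq n^{-1/4}$ for large $n$. Let
$(\varepsilon_{k})$ be i.i.d., uniform on $\{-1,0,1\}$ and independent of
$(\zeta_{k})$. The variables $X_{k}=\zeta_{k}\varepsilon_{k}$ are martingale
differences, and $f_{n}(t)=\E((1+2\cos t)/3)^{\zeta_{1}+\dots+\zeta_{n}}$. So
(\ref{lat}) holds, although $\sqrt{n}\,\PP(S_{n}=0)\rightarrow\infty$.

\section{Relation to classical conditions}

The first two paragraphs verify Condition \textbf{A} with $G=0$ and so prove
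Corollary \ref{cor}.

\bigskip

\textbf{Relation to the Maxwell--Woodroofe condition.}

The sequence $v_{n}=\|\E_{0}S_{n}\|_{2}$ is subadditive. Hence
$(n-1)v_{n}\leq2\sum_{l<n}v_{l}$, and (\ref{MW}) gives
$\sum_{j}2^{-j/2}v_{2^{j}}<\infty$. The numbers
$\varepsilon_{k}=2^{-k/2}\sum_{j\leq k+1}v_{2^{j}}$ are therefore summable. By
binary expansion, $v_{l}\leq2^{k/2}\varepsilon_{k}$ for $l<2^{k+2}$; in
particular $v_{n}=o(\sqrt{n})$. Since
$\|R_{m+l}-R_{m}\|_{2}=\|P_{1-m}S_{l}\|_{2}$, orthogonality yields
\[
\sum_{2^{k}<m<m^{\prime}\leq2^{k+2}}\|R_{m^{\prime}}-R_{m}\|_{2}^{2}\leq
\sum_{l<2^{k+2}}v_{l}^{2}\leq4^{k+1}\varepsilon_{k}^{2}.
\]
By Jensen's inequality, the $k$th terms of the two series in (\ref{A}) are
$O(\varepsilon_{k})$ and $O(\varepsilon_{k}^{2})$ respectively.

\bigskip

\textbf{Relation to Hannan's condition.}

Put $p_{i}=\|P_{0}X_{i}\|_{2}$. For $m,m^{\prime}\in(2^{k},2^{k+2}]$ we have
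$\|R_{m^{\prime}}-R_{m}\|_{2}\leq\sum_{2^{k}<i<2^{k+2}}p_{i}$, which gives
(\ref{A}). Moreover $X_{j}=\sum_{i\geq0}P_{j-i}X_{j}$, so
$\|\E_{0}S_{n}\|_{2}\leq\sum_{i}p_{i}\sqrt{\min(i,n)}=o(\sqrt{n})$.

\bigskip

\textbf{Relation to Gordin's condition and to mixing coefficients.}

If $X_{0}^{\prime}$ is a square integrable martingale difference, then
$R_{m}=X_{0}^{\prime}$ for all $m$. Condition \textbf{A} thus includes
nondegenerate martingale-coboundary decompositions, with no adaptedness or
integrability of $G$. A centered square integrable sequence with
$\sum_{k}\rho(2^{k})<\infty$ satisfies (\ref{MW}); see Peligrad, Utev and Wu
(2007). This includes functions of stationary lower $\psi$-mixing Markov chains.

\bigskip

\textbf{Relation to aperiodicity.}

Suppose, in this paragraph only, that $T$ is mixing in the sense of ergodic
theory. Then pointwise convergence suffices in Condition \textbf{B}. It also
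suffices that, for each relevant $t$, the equation
\begin{equation}
e^{it\cdot X_{1}}\,h\circ T=\lambda h,\qquad|h|=1,\ \lambda\in\mathbb{C},
\label{aper}
\end{equation}
have no measurable solution. This is the usual aperiodicity assumption.

Indeed, $S_{n}\circ T^{j}=S_{n}+S_{j}\circ T^{n}-S_{j}$. Averaging over
$j\leq J$ gives
\[
|f_{n}(t)|\leq\Big\|\frac{1}{J}\sum_{j=1}^{J}\exp\big(it\cdot(S_{j}\circ
T^{n}-S_{j})\big)\Big\|_{2}.
\]
If $t_{n}\rightarrow t$, expanding the square and using mixing we obtain
\[
\limsup_{n}|f_{n}(t_{n})|^{2}\leq J^{-2}\sum_{j,l\leq J}|f_{|j-l|}(t)|^{2}.
\]
The right side tends to $0$ with $J$ if $f_{j}(t)\rightarrow0$. By Wiener's
lemma it also does so if the unitary operator
$h\mapsto e^{it\cdot X_{1}}h\circ T$ has no eigenfunction. Eigenfunctions have
constant modulus by ergodicity, so this means that (\ref{aper}) has no solution.

\section{Proofs}

Theorem \ref{meso} and Proposition \ref{high} below are invariant under
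invertible linear maps, so while proving them we take $\Sigma=I$. We denote by
$Z_{s}$ a vector with law $\gamma_{s}$, independent of everything else, and by
$C$ a constant that may change from line to line. We often use
$\|\gamma_{s}(\cdot-x)-\gamma_{s}\|\leq|x|/\sqrt{s}$ and its consequence for
conditional laws:
\begin{equation}
\E\|\mathcal{L}(Y|\mathcal{H})\ast\gamma_{s}-\mathcal{L}(Y^{\prime
}|\mathcal{H})\ast\gamma_{s}\|\leq\E\min(2,|Y-Y^{\prime}|/\sqrt{s}).
\label{pert}
\end{equation}

\subsection{A general local theorem for martingales}

Stationarity plays no role in this subsection. Fix integers $0\leq K<N$ and put
$t_{k}=-2^{k}$. Let $B$ be a standard $d$-dimensional Brownian motion on
$[t_{N},t_{K}]$, let $\mathcal{H}$ be a $\sigma$-field independent of it, and
let $(\G_{t})$ be the completed filtration they generate. For a progressive,
square integrable $d\times d$ matrix process $(\sigma_{t})$ define
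\[
M=\int_{t_{N}}^{t_{K}}\sigma_{t}dB_{t},\qquad W_{k}=2^{-k}\int_{t_{k+1}
}^{t_{k}}\sigma_{t}\sigma_{t}^{\top}dt\quad(K\leq k<N).
\]

\begin{theorem}
\label{general}Let $0<\varepsilon\leq1/2$, and suppose that with probability at
least $1-q$
\begin{equation}
\max_{K\leq k<N}|W_{k}-I|\leq\varepsilon\quad\text{and}\quad\sum_{k=K}
^{N-2}|W_{k}-W_{k+1}|^{2}\leq\varepsilon^{2}.\label{good}
\end{equation}
Then, with $C$ depending only on $d$,
\[
\E\|\mathcal{L}(M|\mathcal{H})\ast\gamma_{2^{K}}-\gamma_{2^{N}}\|\leq
C(\varepsilon+\sqrt{q}).
\]
\end{theorem}

The bound does not depend on the number $N-K$ of scales. Closeness of $\sigma$
to $I$ would not be enough for this, as the singular diffusions of Fabes and
Kenig (1981) show. We start with a lower bound for the differential entropy,
$\mathrm{h}(Y)=-\int p\ln p$ for $Y$ with density $p$. Time integrals without
limits are over $[t_{N},t_{K}]$.

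\begin{lemma}
\label{entropy}Let $\mathcal{H}$ be trivial, $\kappa>0$ and
$\Gamma_{t}=\kappa I+\mathrm{Cov}(M|\G_{t})$. Then
\[
\mathrm{h}(M+Z_{\kappa})\geq\mathrm{h}(Z_{\kappa})+\frac{1}{2}\E\int
|\Gamma_{t}^{-1/2}\sigma_{t}|^{2}dt.
\]
\end{lemma}

\noindent\textbf{Proof.} Suppose first that $M$ takes finitely many values
$x_{i}$. Represent the martingales $\pi_{i}(t)=\PP(M=x_{i}|\G_{t})$ as
$d\pi_{i}=\vartheta_{i}\cdot dB$. Then $\sum_{i}\vartheta_{i}=0$ and
$\sigma=\sum_{i}x_{i}\vartheta_{i}^{\top}$. The conditional density of
$M+Z_{\kappa}$ is $p_{t}(x)=\sum_{i}\pi_{i}(t)\gamma_{\kappa}(x-x_{i})$, and
\[
dp_{t}(x)=w_{t}(x)\cdot dB_{t},\qquad w_{t}(x)=\sum\nolimits_{i}\vartheta
_{i}(t)\gamma_{\kappa}(x-x_{i}).
\]
For fixed $x$, the martingale $p_{t}(x)$ stays between two positive constants.
Apply It\^{o}'s formula to $p_{t}(x)\ln p_{t}(x)$, take expectations and
integrate in $x$. Since $p_{t_{K}}$ is a translate of $\gamma_{\kappa}$,
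\[
\mathrm{h}(M+Z_{\kappa})-\mathrm{h}(Z_{\kappa})=\frac{1}{2}\E\int\!\!\int
\frac{|w_{t}(x)|^{2}}{p_{t}(x)}\,dx\,dt.
\]
Let $M_{t}=\E(M|\G_{t})$. The coordinates of $\Gamma_{t}^{-1/2}(x-M_{t})$ are
orthonormal in $L^{2}(p_{t}dx)$, and
$\int(x-M_{t})w_{t}(x)^{\top}dx=\sigma_{t}$. Bessel's inequality, applied to
each coordinate of $w_{t}/p_{t}$, bounds the inner integral from below by
$|\Gamma_{t}^{-1/2}\sigma_{t}|^{2}$.

In general, approximate $M$ in $L^{2}$ by centered, finitely valued $M^{l}$.
The corresponding $\sigma^{l}$ and $\Gamma^{l}$ converge to $\sigma$ and
$\Gamma$ in $dt\otimes\PP$-measure, so Fatou's lemma applies to the right side.
For the left side, lower semicontinuity of the entropy relative to
$\gamma_{1}$ and convergence of second moments give
$\limsup_{l}\mathrm{h}(M^{l}+Z_{\kappa})\leq\mathrm{h}(M+Z_{\kappa})$.
$\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{general}.} By conditioning and the
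concavity of $\sqrt{q}$ we may assume that $\mathcal{H}$ is trivial.

We first stop the martingale. Let $\tau$ be the first time $t$ at which, for
some $k$, one of the following occurs:

(i) $t\in(t_{k+1},t_{k}]$ and
$\int_{t_{k+1}}^{t}|\sigma_{s}|^{2}ds\geq2d\,2^{k}$;

(ii) $t=t_{k}$, and $|W_{k}-I|>\varepsilon$ or
$\sum_{j=k}^{N-2}|W_{j}-W_{j+1}|^{2}>\varepsilon^{2}$.

\noindent Set $\tau=\infty$ if there is no such time. This is the case on the
event (\ref{good}), where $\tr W_{k}<2d$. Replace $\sigma_{t}$ by $I$ for
$t>\tau$. The law of $M$ changes by at most $2q$, and we keep the same notation
for the modified objects.

If $\tau\in(t_{k+1},t_{k}]$, then the matrices $W_{j}$, $j>k$, are unchanged
and have passed the tests in (ii), $\tr W_{k}\leq3d$, and $W_{j}=I$ for $j<k$.
Consequently, with $W_{N}=I$ and $\Delta_{k}=W_{k}-W_{k+1}$,
\begin{equation}
\sum_{k=K}^{N-1}\|\Delta_{k}\|_{2}^{2}\leq2\varepsilon^{2}+Cq,\qquad|\E
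W_{k}-I|\leq\varepsilon+Cq.\label{stop}
\end{equation}
Also, on each path $W_{j}\geq I/2$ for all but at most one $j$.

Take $\kappa=2^{K}$. Then
$\Gamma_{t}=\kappa I+\E(\int_{t}^{t_{K}}\sigma_{s}\sigma_{s}^{\top}ds|\G_{t})$
is bounded, and
\begin{equation}
\Gamma_{t}\geq2^{k-3}I\quad\text{for }t\in[t_{k+1},t_{k}].\label{ell}
\end{equation}
For $k\leq K+1$ this is due to the term $\kappa I$. For larger $k$ it follows
from $2^{k-1}W_{k-1}+2^{k-2}W_{k-2}\geq2^{k-3}I$.

Consider the bounded martingale
$A_{t}=\E(\sum_{j=K}^{N-1}2^{j}W_{j}|\G_{t})$ and write
$dA_{t}=\sum_{i}\lambda_{t}^{i}dB_{t}^{i}$. We have
$d\Gamma_{t}=dA_{t}-\sigma_{t}\sigma_{t}^{\top}dt$ and
$\Gamma_{t_{K}}=\kappa I$. It\^{o}'s formula for $\ln\det\Gamma_{t}$ gives
\[
\ln\det(\Gamma_{t_{N}}/\kappa)=\E\int|\Gamma_{t}^{-1/2}\sigma_{t}|^{2}
dt+\frac{1}{2}\sum_{i}\E\int|\Gamma_{t}^{-1/2}\lambda_{t}^{i}\Gamma_{t}
^{-1/2}|^{2}dt.
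\]
Let $\mathcal{D}$ be the relative entropy of $M+Z_{\kappa}$ with respect to
$N(0,\Gamma_{t_{N}})$. The two laws have the same mean and covariance, so
\[
\mathcal{D}=\tfrac{1}{2}\ln\det(\Gamma_{t_{N}}/\kappa)+\mathrm{h}(Z_{\kappa
})-\mathrm{h}(M+Z_{\kappa}).
\]
When we insert Lemma \ref{entropy}, the terms containing $\sigma$ cancel. By
(\ref{ell}), what remains is
\[
\mathcal{D}\leq C\sum_{k=K}^{N-1}4^{-k}\|A_{t_{k}}-A_{t_{k+1}}\|_{2}^{2}.
\]
The matrices $W_{j}$, $j>k$, are $\G_{t_{k+1}}$-measurable. Hence
$A_{t_{k}}-A_{t_{k+1}}$ is an orthogonal projection of
$\sum_{j=K}^{k}2^{j}(W_{j}-W_{k+1})$, and its norm is at most
$\sum_{i=K}^{k}2^{i+1}\|\Delta_{i}\|_{2}$. Young's convolution inequality and
(\ref{stop}) give $\mathcal{D}\leq C(\varepsilon^{2}+q)$.

Finally, $|2^{-N}\Gamma_{t_{N}}-I|\leq\varepsilon+Cq$ by (\ref{stop}), so
$\|N(0,\Gamma_{t_{N}})-\gamma_{2^{N}}\|\leq C(\varepsilon+q)$. Pinsker's
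inequality completes the proof. $\square$

\subsection{Bounds on the quadratic variation}

We embed the filtration $(\F_{k})$ in a Brownian one, keeping stationarity. Let
$\beta$ be a $d$-dimensional Brownian path on $[0,1]$. Choose a measurable
$\Psi$ such that $\Psi(x,\beta)$ has the conditional law of $\xi_{0}$ given
$(\xi_{j})_{j<0}=x$. Let $\Pi(x,y,\cdot)$ be the conditional law of $\beta$
given $\Psi(x,\beta)=y$. Using an i.i.d. uniform sequence independent of
$(\xi_{k})$, draw $\beta_{k}$ from $\Pi((\xi_{j})_{j<k},\xi_{k},\cdot)$ for
each $k$.

The enlarged system is the product of an ergodic system and a Bernoulli shift,
so it is ergodic. We still call its shift $T$. By construction, $\beta_{k}$ is
a Brownian path independent of $\G_{k-1}=\sigma(\xi_{j},\beta_{j},j<k)$, and
$\xi_{k}=\Psi((\xi_{j})_{j<k},\beta_{k})$. For functions of $(\xi_{j})$,
conditioning on $\G_{k}$ or on $\F_{k}$ gives the same result.

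Let $B$ have the increments $\beta_{k}$ on $[k-1,k]$. By martingale
representation, each square integrable vector $U=P_{0}U$ can be written as
$U=\int_{-1}^{0}\sigma_{t}^{U}dB_{t}$, with $\sigma^{U}$ linear in $U$. Put
$\langle U\rangle=\int_{-1}^{0}\sigma_{t}^{U}(\sigma_{t}^{U})^{\top}dt$. Then
$\E\langle U\rangle=\E(UU^{\top})$ and, by the Cauchy--Schwarz inequality,
\begin{equation}
|\langle U^{\prime}\rangle-\langle U\rangle|\leq\tr\langle U^{\prime}
-U\rangle+2\big(\tr\langle U^{\prime}-U\rangle\,\tr\langle U\rangle
\big)^{1/2}.\label{CS}
\end{equation}

\begin{proposition}
\label{square}Assume Condition \textbf{A} with $\Sigma=I$, and let
\[
W_{k}=2^{-k}\sum_{2^{k}<m\leq2^{k+1}}\langle R_{m}\rangle\circ T^{1-m}.
\]
Then, almost surely, $W_{k}\rightarrow I$ and
$\sum_{k}|W_{k+1}-W_{k}|^{2}<\infty$.
\end{proposition}

For ergodic averages of one fixed function, such square summability is due to
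Jones, Ostrovskii and Rosenblatt (1996). Here the function changes with the
scale.

\medskip

\noindent\textbf{Proof.} Define
\[
u_{k}=2^{-k}\sum_{m=1}^{2^{k}}\langle U_{k}\rangle\circ T^{1-m},\qquad
u_{k}^{\prime}=u_{k}\circ T^{-2^{k}},\qquad Y_{l}=\sum_{k\geq l}|\langle
U_{k+1}\rangle-\langle U_{k}\rangle|.
\]
By (\ref{A}) and (\ref{CS}), $\E Y_{0}<\infty$, and so $\E Y_{l}\rightarrow0$.
For $k\geq l$ we have $|\langle U_{k}\rangle-\langle D\rangle|\leq Y_{l}$. The
ergodic theorem, applied to $\langle D\rangle$ and to $Y_{l}$, shows that
$u_{k}\rightarrow I$ and $u_{k}^{\prime}\rightarrow I$ a.s.

The difference $b_{k}=u_{k+1}-(u_{k}+u_{k}^{\prime})/2$ is an average of shifts
of $\langle U_{k+1}\rangle-\langle U_{k}\rangle$, so
$\sum_{k}\E|b_{k}|<\infty$. The function $\Phi(u)=(1+|u|^{2})^{1/2}$ is convex
and $1$-Lipschitz. Set
\[
c_{k}=\frac{\Phi(u_{k})+\Phi(u_{k}^{\prime})}{2}-\Phi\Big(\frac{u_{k}
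+u_{k}^{\prime}}{2}\Big)\geq0.
\]
As $u_{k}$ and $u_{k}^{\prime}$ have the same law,
\[
\E c_{k}\leq\E\Phi(u_{k})-\E\Phi(u_{k+1})+\E|b_{k}|.
\]
Summing over $k$, we find that $\sum_{k}c_{k}<\infty$ a.s. The Hessian of
$\Phi$ is uniformly positive on bounded sets, and $(u_{k})$,
$(u_{k}^{\prime})$ are a.s. bounded. Therefore
$\sum_{k}|u_{k}-u_{k}^{\prime}|^{2}<\infty$ a.s. The identity
\[
u_{k+1}^{\prime}-u_{k}^{\prime}=(u_{k+1}^{\prime}-u_{k+1})+b_{k}+(u_{k}
-u_{k}^{\prime})/2
\]
now proves the proposition with $u_{k}^{\prime}$ in place of $W_{k}$.

Let
$r_{k}=2^{-k}\sum_{2^{k}<m\leq2^{k+1}}\tr\langle R_{m}-U_{k}\rangle\circ
T^{1-m}$. The second part of (\ref{A}) says that $\sum_{k}\E r_{k}<\infty$. By
(\ref{CS}), $|W_{k}-u_{k}^{\prime}|\leq r_{k}+2(r_{k}\tr u_{k}^{\prime})^{1/2}$.
Hence $\sum_{k}|W_{k}-u_{k}^{\prime}|^{2}<\infty$ a.s. $\square$

\subsection{Proof of Theorem \ref{meso}}

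The quantity $e_{s}(n)=\E\|\mu_{n}^{0}\ast\gamma_{s}-\gamma_{n+s}\|$ is
nonincreasing in $s$, and $\|\gamma_{n+s}-\gamma_{n}\|\leq Cs/n$. It is
therefore enough to prove
\begin{equation}
\lim_{s\rightarrow\infty}\limsup_{n\rightarrow\infty}e_{s}(n)=0.\label{es}
\end{equation}
By (\ref{pert}), removing the coboundary changes $e_{s}(n)$ by at most
$2\E\min(2,|G|/\sqrt{s})$. So we take $G=0$.

We keep the last summand fixed and let the sum grow into the past. Put
\begin{equation}
V_{n}=S_{n}\circ T^{-n}=X_{1-n}+\dots+X_{0}.\label{V}
\end{equation}
Since $P_{1-m}V_{n}=R_{m}\circ T^{1-m}$ for $m\leq n$, we have, for $n=2^{N}$
and $K<N$,
\[
V_{n}=\E_{-n}V_{n}+M+M^{\prime},\qquad M=\sum_{2^{K}<m\leq2^{N}}R_{m}\circ
T^{1-m},\quad M^{\prime}=\sum_{m\leq2^{K}}R_{m}\circ T^{1-m}.
\]
The $m$th summand is a stochastic integral over $[-m,1-m]$. Thus $M$ is of the
form considered in Theorem \ref{general}, with $\mathcal{H}=\G_{-n}$ and with
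the matrices $W_{k}$ of Proposition \ref{square}. These matrices do not depend
on $N$. For fixed $\varepsilon$, that proposition shows that (\ref{good}) fails
with probability at most $q_{K}$, where $q_{K}\rightarrow0$ and $q_{K}$ does
not depend on $N$.

Let $s\geq2^{K}$ and convolve the conclusion of Theorem \ref{general} with
$\gamma_{s-2^{K}}$. Adding $M^{\prime}$ costs at most
$\E|M^{\prime}|/\sqrt{s}$, by (\ref{pert}). The term $\E_{-n}V_{n}$ translates
the conditional law, which costs at most
$\|\E_{0}S_{n}\|_{2}/\sqrt{n}=o(1)$. Hence
\[
\limsup_{N\rightarrow\infty}e_{s}(2^{N})\leq C(\varepsilon+\sqrt{q_{K}
})+\E|M^{\prime}|/\sqrt{s}.
\]
Letting $s\rightarrow\infty$, then $K\rightarrow\infty$, then
$\varepsilon\rightarrow0$, we obtain (\ref{es}) along the powers of $2$.

For the other integers, condition $S_{r+m}$ on $\F_{r}$ to get
\[
e_{s}(r+m)\leq e_{s}(m)+e_{m+s}(r).
\]
The last term is at most $e_{s}(r)$, so $e_{s}$ is subadditive. It is also at
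most $C\sqrt{r/m}$, because $\E|S_{r}|^{2}\leq Cr$ by (\ref{MA}). Given $n$ and
an integer $L\geq1$, let $m$ be the sum of those terms $2^{j}$ in the binary
expansion of $n$ that are at least $2^{-L}n$, and let $r=n-m$. Then
\[
e_{s}(n)\leq(L+1)\sup_{2^{j}\geq2^{-L}n}e_{s}(2^{j})+C2^{-L/2}.
\]
Let $n$, then $s$, then $L$ tend to infinity. $\square$

\subsection{Proof of Theorem \ref{main}}

We assume Condition \textbf{A} throughout. Denote by $\mathcal{C}_{\Lambda}$
the class of $\Lambda$-Lipschitz functions from $\R^{d}$ to $[-1,1]$.

\begin{lemma}
\label{dom}For $\delta,\Lambda>0$ there are $c>0$ and $m_{0}$ with the
following property. If $m\geq m_{0}$, if $F$ is an $\F_{0}$-measurable random
function with paths in $\mathcal{C}_{\Lambda}$, and if
$\E|F(S_{m})|\geq\delta$, then $\E\int F^{2}d\gamma_{m}\geq c$.
\end{lemma}

\noindent\textbf{Proof.} By (\ref{es}), choose $s$ with
$\limsup_{m}e_{s}(m)<\delta/8$. Choose $L$ with $\PP(|Z_{s}|\leq L)\geq1/2$,
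and let $O$ be the random set of points within distance $L$ of
$\{|F|\geq\delta/2\}$. Since $\PP(|F(S_{m})|\geq\delta/2)\geq\delta/2$, we have
$\PP(S_{m}+Z_{s}\in O)\geq\delta/4$. Therefore $\E\gamma_{m}(O)\geq\delta/8$
for large $m$.

Let $\nu$ be the uniform law on the ball of radius $L+1$. By the Lipschitz
property, $F^{2}\ast\nu\geq c_{1}$ on $O$, where $c_{1}>0$ depends only on
$\delta$, $\Lambda$, $L$ and $d$. Thus
\[
\E\int F^{2}d\gamma_{m}\geq c_{1}\delta/8-\|\gamma_{m}\ast\nu-\gamma_{m}\|,
\]
and the last term tends to $0$. $\square$

\bigskip

The next lemma says that a test function which correlates with no character has
small mean under $\mu_{n}$. Define
\[
[\chi]_{n}=\sup_{t\in\R^{d}}\Big|\int e^{-it\cdot y}\chi(y)\gamma
_{n}(y)dy\Big|.
\]

\begin{lemma}
\label{unif}For $\delta,\Lambda>0$ there are $\theta>0$ and $n_{0}$ such that
$|\E\chi(S_{n})|<\delta$ whenever $n\geq n_{0}$,
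$\chi\in\mathcal{C}_{\Lambda}$ and $[\chi]_{n}\leq\theta$.
\end{lemma}

\noindent\textbf{Proof.} Otherwise there are an infinite set $\mathcal{N}$ of
integers and functions $\chi_{n}\in\mathcal{C}_{\Lambda}$, $n\in\mathcal{N}$,
with $[\chi_{n}]_{n}\rightarrow0$ and $\E\chi_{n}(S_{n})\geq\delta$.

We may assume that $X_{0}$ is $\F_{0}$-measurable. Indeed, approximating $G$ in
probability and halving $\delta$, we can make $G$ measurable for some $\F_{r}$
with $r\geq0$. We then replace $X_{0}$ by $X_{0}\circ T^{-r-1}$. This adds a
coboundary and does not change $\mu_{n}$.

With $V_{n}$ as in (\ref{V}), define for $n\in\mathcal{N}$, $n>m$, the
$\F_{-m}$-measurable random functions
\[
F_{n}(y)=\chi_{n}(y+V_{n}-V_{m}).
\]
They satisfy $\E F_{n}(V_{m})\geq\delta$. We claim that they are almost
orthogonal: along $\mathcal{N}$,
\begin{equation}
\lim_{m\rightarrow\infty}\limsup_{n\rightarrow\infty}\limsup_{n^{\prime
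}\rightarrow\infty}\Big|\E\int F_{n}F_{n^{\prime}}d\gamma_{m}\Big|=0.
\label{orth}
\end{equation}
For $n^{\prime}>n$ the variable $V_{n^{\prime}}-V_{n}$ is
$\F_{-n}$-measurable and has the law of $S_{n^{\prime}-n}$. The conditional law
of $V_{n}-V_{m}+Z_{m}$ given $\F_{-n}$ is at mean distance $e_{m}(n-m)$ from
$\gamma_{n}$. Hence, with $l=n^{\prime}-n$,
\[
\Big|\E\int F_{n}F_{n^{\prime}}d\gamma_{m}\Big|\leq e_{m}(n-m)+\E|H(S_{l}
)|,\qquad H(z)=\int\chi_{n}(y)\chi_{n^{\prime}}(y+z)\gamma_{n}(y)dy.
\]
In $L^{2}(\R^{d})$, the distance from $H\sqrt{\gamma_{l}}$ to the function
\[
z\mapsto\int(\chi_{n}\gamma_{n})(y)\,(\chi_{n^{\prime}}\sqrt{\gamma_{l}
})(y+z)\,dy
\]
is at most
$\int\|\sqrt{\gamma_{l}}-\sqrt{\gamma_{l}}(\cdot+y)\|_{L^{2}}\gamma_{n}(y)dy$,
which tends to $0$ as $l\rightarrow\infty$. By Plancherel's theorem, the
displayed function has norm at most $[\chi_{n}]_{n}$. Therefore
$\limsup_{n^{\prime}}\int H^{2}d\gamma_{l}\leq[\chi_{n}]_{n}^{2}$. Since
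$H\in\mathcal{C}_{\Lambda}$, Lemma \ref{dom} gives
$\lim_{n}\limsup_{n^{\prime}}\E|H(S_{l})|=0$. Together with (\ref{es}), this
proves (\ref{orth}).

Let $c$ and $m_{0}$ be given by Lemma \ref{dom} for $\delta$ and $\Lambda$, and
fix an integer $J>2/c$. By (\ref{orth}) we can choose $m\geq m_{0}$, and then
$n_{1}<\dots<n_{J}$ one after another, so that
$|\E\int F_{n_{i}}F_{n_{j}}d\gamma_{m}|\leq1/J$ for $i\neq j$. The average
$F=J^{-1}\sum_{j}F_{n_{j}}$ has paths in $\mathcal{C}_{\Lambda}$ and satisfies
$\E F(V_{m})\geq\delta$, but $\E\int F^{2}d\gamma_{m}\leq2/J<c$. After a shift
by $T^{m}$, this contradicts Lemma \ref{dom}. $\square$

\bigskip

We write $\hat{\psi}(t)=\int e^{-it\cdot x}\psi(x)dx$. The next proof removes
large Fourier coefficients by averaging over a Bohr set, a standard device in
additive combinatorics (see Green, 2005).

\begin{proposition}
\label{high}Let $\psi$ be a real Schwartz function such that $\hat{\psi}$ has
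compact support and $f_{n}\rightarrow0$ uniformly on that support. Then
$\|\mu_{n}\ast\psi\|\rightarrow0$.
\end{proposition}

\noindent\textbf{Proof.} We may assume $\|\psi\|\leq1/2$. For given $n$, let
\[
\chi(x)=\int\mathrm{sgn}(\mu_{n}\ast\psi)(y)\,\psi(y-x)dy,\qquad
u=\widehat{\chi\gamma_{n}}.
\]
Then $\E\chi(S_{n})=\|\mu_{n}\ast\psi\|$. All the differences
$\chi-\chi(\cdot+h)$ belong to $\mathcal{C}_{\Lambda}$, with $\Lambda$
depending only on $\psi$. Fix $\delta>0$, take $\theta\leq1$ from Lemma
\ref{unif}, and put $\eta=\theta/3$.

We have $\int|u|^{2}\leq Cn^{-d/2}$ and $|\nabla u|\leq C\sqrt{n}$. It follows
that a maximal $n^{-1/2}$-separated subset $\{t_{1},\dots,t_{J}\}$ of
$\{|u|\geq\eta\}$ has cardinality bounded independently of $n$. Let
\[
O=\{h:\ |h|\leq\eta\sqrt{n},\ |e^{it_{j}\cdot h}-1|\leq\eta\text{ for all
}j\}.
\]
Cut the unit circle into arcs of length at most $\eta$, and classify the points
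of the ball of radius $\eta\sqrt{n}/2$ by the arcs containing the numbers
$e^{it_{j}\cdot h}$. The difference of two points of one class lies in $O$.
So $O$ has volume at least $c(\eta)n^{d/2}$.

If $h\in O$ and $|u(t)|\geq\eta$, then $|e^{it\cdot h}-1|\leq2\eta$.
Consequently, for $h\in O$,
\[
[\chi-\chi(\cdot+h)]_{n}\leq\sup_{t}|(1-e^{it\cdot h})u(t)|+\|\gamma_{n}
(\cdot-h)-\gamma_{n}\|\leq3\eta=\theta.
\]
Apply Lemma \ref{unif} and average over $h$ with the uniform density $\nu$ on
$O$. For large $n$ this gives
\[
\|\mu_{n}\ast\psi\|\leq\delta+\|\mu_{n}\ast\psi\ast\nu\|.
\]
By Plancherel's theorem,
\[
\|\mu_{n}\ast\psi\ast\nu\|_{L^{2}}\leq\sup|f_{n}\hat{\psi}|\ \|\nu\|_{L^{2}
}=o(n^{-d/4}).
\]
So the integral of $|\mu_{n}\ast\psi\ast\nu|$ over the ball of radius
$r\sqrt{n}$ tends to $0$ for each $r$. The integral outside this ball tends to
$0$ as $r\rightarrow\infty$, uniformly in $n$, because $S_{n}/\sqrt{n}$ is
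tight. Hence $\limsup_{n}\|\mu_{n}\ast\psi\|\leq\delta$. $\square$

\bigskip

We can now prove Theorem \ref{main}. Relation (\ref{nonlat}) says that
\begin{equation}
\Big\|\mu_{n}\ast g-\gamma_{n}\int g\Big\|\rightarrow0\label{conv}
\end{equation}
for all integrable $g$. By density, it suffices to treat real Schwartz
functions $g$ with $\hat{g}$ compactly supported. Let $w$ be a real Schwartz
function with $\hat{w}=1$ near $0$, and let $w_{L}=L^{-d}w(\cdot/L)$. Under
Condition \textbf{B}, Proposition \ref{high} applies to $\psi=g-g\ast w_{L}$.
On the other hand,
\[
\|\mu_{n}\ast w_{L}-\gamma_{n}\|\leq\|w_{L}-w_{L}\ast\gamma_{s}\|+\|w\|\,e_{s}
(n)+\|\gamma_{n+s}\ast w_{L}-\gamma_{n}\|.
\]
The right side vanishes when $n$, then $L$, then $s$ tend to infinity. Since
$\|\gamma_{n}\ast g-\gamma_{n}\int g\|\rightarrow0$, we obtain (\ref{conv}).

In the lattice case, the same argument proves (\ref{conv}) when $\hat{g}$ is
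supported in $(-2\pi,2\pi)^{d}$. Choose such a $g$ with
$\sum_{j\in\Z^{d}}\hat{g}(t+2\pi j)=1$ for all $t$. Then $\int g=1$, $g(0)=1$,
and $g$ vanishes on the rest of $\Z^{d}$. Thus $\mu_{n}\ast g(x)=\PP(S_{n}=x)$
on $na+\Z^{d}$. Take a Schwartz function $v$ with $\hat{v}=1$ on the support of
$\hat{g}$, so that $g\ast v=g$ and $\int v=1$. Summing over $x\in na+\Z^{d}$,
\[
\sum_{x}|\PP(S_{n}=x)-\gamma_{n}\ast v(x)|\leq\|\mu_{n}\ast g-\gamma_{n}
\|\,\sup_{y}\sum_{x}|v(x-y)|\rightarrow0.
\]
As $\sum_{x}|\gamma_{n}\ast v(x)-\gamma_{n}(x)|=O(n^{-1/2})$, (\ref{lat})
follows.

Conversely, convergence in $L^{1}$ implies uniform convergence of Fourier
transforms. Applied to (\ref{conv}) with $g=\gamma_{1}$, this gives Condition
\textbf{B}. Applied to (\ref{lat}), together with Poisson's summation formula
for $\gamma_{n}$, it gives the lattice form. $\square$

\subsection{Proof of Theorem \ref{sharp}}

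As in a Riesz product, we superpose many small oscillating biases on widely
separated scales. Let $B$ be a real two sided Brownian motion with $B_{0}=0$.
Let $\theta_{1},\dots,\theta_{J}$ be uniform on $\mathbb{T}=\R/2\pi\Z$,
independent of each other and of $B$. Let $q_{1},\dots,q_{J}$ be positive
numbers with $q_{j}\geq2q_{j+1}$ and rationally independent reciprocals. For
$0<\varepsilon\leq1/2$ put $G_{0}=0$ and, recursively,
\[
\Theta_{j}(t)=\theta_{j}+\frac{B_{t}+G_{j-1}(t)}{q_{j}},\qquad g_{j}
(t)=\frac{\varepsilon}{q_{j}}\int_{t-q_{j}^{2}}^{t}\sin\Theta_{j}
(s)\,ds,\qquad G_{j}=G_{j-1}+g_{j}.
\]
Write $G=G_{J}$. Since $|g_{j}|\leq\varepsilon q_{j}$ and
$|g_{j}^{\prime}|\leq2\varepsilon/q_{j}$, we have for $t\geq0$
\begin{equation}
|G(t)-G(0)|\leq2\varepsilon\sum\nolimits_{j}\min(q_{j},t/q_{j})\leq
8\varepsilon\sqrt{t}.\label{Gbound}
\end{equation}

The flow $T_{t}(B,\theta)=(B_{t+\cdot}-B_{t},(\theta_{j}+B_{t}/q_{j})_{j})$
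preserves $\PP$, and $G(t)=G(0)\circ T_{t}$. This flow is mixing. To see it,
consider products of a character $e^{ik\cdot\theta}$ with a bounded function of
the increments of $B$ on a bounded interval. These products span a dense
subspace of $L^{2}$, and different $k$ give orthogonal invariant subspaces. For
$k=0$ the correlations vanish for large $t$. For $k\neq0$ they are
$O(\exp(-t(\sum_{j}k_{j}/q_{j})^{2}/2))$. The same argument works with
countably many phases.

\begin{lemma}
\label{block}For each $\varepsilon\in(0,1/2]$ one can choose $J$, the numbers
$q_{j}$, a Lipschitz function $H:\R\rightarrow[0,1]$ and $\tau>0$ so that, for
all $t\geq\tau$,
\[
\E H(B_{t}+G(t)-G(0))>1-\varepsilon\quad\text{and}\quad\E H(B_{t}
)<\varepsilon.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $\lambda$ be the law on $\mathbb{T}$ of
$\theta_{1}+\varepsilon\int_{0}^{1}\sin(\theta_{1}+B_{s})ds$. A first order
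expansion gives
\[
\Big|\int e^{ix}\lambda(dx)+\varepsilon(1-e^{-1/2})\Big|\leq\varepsilon^{2}/2,
\]
so this Fourier coefficient is not zero. If $\tilde{\lambda}$ is the law of the
difference of two independent variables with law $\lambda$, then
$\int\cos x\,\tilde{\lambda}(dx)>0$. By the law of large numbers, there are $J$
and a Lipschitz function $H_{0}:\mathbb{T}^{J}\rightarrow[0,1]$ whose integral
is greater than $1-\varepsilon$ under $\tilde{\lambda}^{\otimes J}$ and less
than $\varepsilon$ under Haar measure.

Consider $\Xi=(\theta_{j}+G(0)/q_{j})_{j\leq J}$, and let all the ratios
$q_{j}/q_{j+1}$ tend to infinity. For $i>j$ the terms $g_{i}/q_{j}$ tend to $0$
uniformly. For $i<j$ their oscillations on $[-q_{j}^{2},0]$ tend to $0$
uniformly. Hence
\[
\Xi_{j}=\Theta_{j}(0)+\varepsilon\int_{0}^{1}\sin\big(\Theta_{j}
(0)+B_{-q_{j}^{2}s}/q_{j}\big)ds+o(1).
\]
The $\Theta_{j}(0)$ are i.i.d. uniform and independent of $B$, because
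$G_{j-1}$ depends only on $B$ and $\theta_{1},\dots,\theta_{j-1}$. The $J$
rescaled Brownian motions are jointly Gaussian with cross covariances tending
to $0$. So the law of $\Xi$ tends to $\lambda^{\otimes J}$. Fix the $q_{j}$ so
that $\E H_{0}(\Xi^{\prime}-\Xi)>1-\varepsilon$ for an independent copy
$\Xi^{\prime}$.

Put $H(x)=H_{0}(x/q_{1},\dots,x/q_{J})$. Then
$H(B_{t}+G(t)-G(0))=H_{0}(\Xi\circ T_{t}-\Xi)$ and
$H(B_{t})=H_{0}(\theta\circ T_{t}-\theta)$. Both assertions follow from the
mixing of the flow. $\square$

\bigskip

Apply the lemma with $\varepsilon=2^{-i}$, $i\geq1$. We obtain scales $q_{ij}$,
times $\tau_{i}$ and functions $H_{i}$ with Lipschitz constants $\Lambda_{i}$.
Build $G^{(i)}$ from the same $B$, with new independent phases $\theta_{ij}$
and with the scales $L_{i}q_{ij}$, where $L_{i}$ is chosen below. By
(\ref{Gbound}),
\[
|G^{(i)}(n)-G^{(i)}(0)|\leq b_{i}(n):=\min(2^{3-i}\sqrt{n},\ C_{i}L_{i}
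,\ C_{i}n/L_{i}),
\]
with $C_{i}$ independent of $L_{i}$. Let $n_{i}=\lceil L_{i}^{2}\tau_{i}\rceil$.
Choose the $L_{i}$ inductively, so large that
\begin{gather*}
\sum\nolimits_{n}a_{n}n^{-3/2}b_{i}(n)\leq2^{-i},\qquad b_{i}(n_{l})\leq
2^{-i}\ \text{ for }l<i,\\
\Lambda_{i}\Big(1+\sqrt{s_{n_{i}}}+\sum\nolimits_{l<i}C_{l}L_{l}\Big)\leq
2^{-i}L_{i}.
\end{gather*}
The first requirement can be met because $a_{n}\rightarrow0$, while
$\sum_{n}n^{-3/2}\min(L,n/L)$ is bounded and each of its terms tends to $0$ as
$L\rightarrow\infty$. The last can be met because $s_{n}=o(n)$. By avoiding
countably many values of each $L_{i}$, we also make all the numbers
$1/(L_{i}q_{ij})$ rationally independent.

Let $\xi_{k}$ consist of the increments of $B$ on $[k-1,k]$ and of all the
phases $\theta_{ij}+B_{k}/(L_{i}q_{ij})$. This is a stationary Markov chain,
and its shift is mixing. Define the adapted stationary sequences
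\[
\eta_{k}=B_{k}-B_{k-1},\qquad X_{k}=\eta_{k}+\sum\nolimits_{i}\big(G^{(i)}
(k)-G^{(i)}(k-1)\big).
\]
The series converges uniformly and its terms are centered. By dominated
convergence, $\|S_{n}-B_{n}\|_{\infty}\leq\sum_{i}b_{i}(n)=o(\sqrt{n})$. Since
$\E_{0}B_{n}=0$, we also have
$\sum_{n}a_{n}n^{-3/2}\|\E_{0}S_{n}\|_{2}\leq1$.

At time $n=n_{i}$, the variable $S_{n}+Z_{s_{n}}$ differs from
$B_{n}+G^{(i)}(n)-G^{(i)}(0)$ by at most $2^{-i}L_{i}/\Lambda_{i}$ in mean.
Brownian scaling and Lemma \ref{block} give
\[
\E H_{i}\big((S_{n_{i}}+Z_{s_{n_{i}}})/L_{i}\big)>1-2^{1-i},\qquad\E
H_{i}(B_{n_{i}}/L_{i})<2^{-i}.
\]
Therefore $\|\mu_{n_{i}}\ast\gamma_{s_{n_{i}}}-\gamma_{n_{i}}\|\rightarrow2$.
$\square$

\end{document}
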